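\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Orthogonalization of Refinable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
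We prove that every compactly supported refinable function, in any dimension and for any expansive integer dilation, is a finite linear combination of translates of compactly supported orthonormal scaling functions. These have compactly supported orthonormal wavelets, and no H\"older, Sobolev or Besov regularity is lost. The translates of the given function need not be stable, and its filter may have cycles. On the line two scaling functions always suffice. In the plane the number required is unbounded.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Refinable functions are the common starting point of wavelet theory (\cite{Dau}, \cite{BJ}), of subdivision, and of the theory of box splines (\cite{BHR}). Whether their translates are orthonormal is decided by a transfer operator, the wavelet Galerkin or Ruelle operator. This paper is about what can be done when they are not.

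Let $\cP$ be the ring of Laurent polynomials in $z=(z_1,\dots,z_d)$, viewed also as functions on $\T^d$. Let $A$ be an integer $d\times d$ matrix and $N=|\det A|$. For a matrix $p=\sum_kp_kz^k$ over $\cP$ put
$$p^*=\sum_kp_k^*z^{-k},\qquad \sigma p=\sum_kp_kz^{Ak},\qquad Ep=\sum_kp_{Ak}z^k.$$
The wavelet Galerkin operator of a square matrix $m$ over $\cP$ is
$$R_mh=E(m^*hm).$$
For $d=1$, $A=N$ and scalar $m$, this is $R_mh(z)=\frac1N\sum_{w^N=z}|m(w)|^2h(w)$.

The space $L^2_c$ of compactly supported functions in $L^2(\R^d)$ is a $\cP$-module. We write the action on the right, and we set
$$fp=\sum_kp_kf(\cdot-k),\qquad Uf=N^{-1/2}f(A^{-1}\cdot),\qquad [f,g]=\sum_k\ip{fz^k}{g}z^k.$$
The inner product is linear in the second variable. Finite families of functions are written as rows, and $[G,H]$ is the matrix with entries $[g_i,h_j]$. Thus $[G,G]=I$ means that the integer translates of the entries of $G$ are orthonormal.

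Our only hypotheses are the following:
\begin{gather}
\text{all eigenvalues of $A$ have modulus greater than }1,\label{h1}\\
\Phi=(\varphi_1,\dots,\varphi_n)\neq0,\qquad \varphi_i\in L^2_c,\label{h2}\\
U\Phi=\Phi m\quad\text{for some matrix $m$ over }\cP.\label{h3}
\end{gather}
Such a row is called \emph{refinable}, with \emph{filter} $m$. Our aim is to find a compactly supported row $\Theta$, as smooth as $\Phi$, and matrices $b,C$ over $\cP$ with
\begin{equation}\label{problem}
\Phi=\Theta C,\qquad U\Theta=\Theta b,\qquad [\Theta,\Theta]=I.
\end{equation}
The difficulty is to keep both compact support and smoothness. Multiplying $\Phi$ by $[\Phi,\Phi]^{-1/2}$ usually destroys the first. Cutting $\Phi$ into pieces along a tiling usually destroys the second.

The Gram matrix $[\Phi,\Phi]$ is a fixed point of $R_m$. For a scalar filter on the line with $R_m1=1$ and $m(1)=\sqrt N$, Lawton \cite{Law} showed that the scaling function has orthonormal translates exactly when this fixed point is unique up to a scalar. Cohen \cite{Co} showed that the obstruction is a nontrivial \emph{cycle}, a periodic orbit of $z\mapsto z^N$ on which $|m|=\sqrt N$. Dutkay \cite{Dut} computed the peripheral eigenfunctions of $R_m$ from the cycles. He also recovered orthonormality in their presence, by adding to $L^2(\R)$ one further copy of it for each point of a nontrivial cycle. In (\ref{problem}) we keep the Hilbert space and add scaling functions instead.

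On the line, the problem has a solution by the next two theorems. We quote them for comparison and will not use them.

\begin{theorem}[Ron \cite{Ron}, Jia and Wang \cite{JW}, Jia \cite{Jia}]\label{thRJW}
Let $d=1$ and let $\Phi$ be refinable. Then $\Phi=GC$, where $C$ is a matrix over $\cP$ and $G$ is a refinable row with linearly independent translates which generates the same shift-invariant space.
\end{theorem}

Write $V_j(\Phi)$ for the closed span of the functions $U^{-j}(\varphi_iz^k)$, $k\in\Z^d$.

\begin{theorem}[Donovan, Geronimo and Hardin \cite{DGH}]\label{thDGH}
Let $d=1$, $A=2$, and let $\Phi$ be a refinable row whose translates form a Riesz basis of $V_0(\Phi)$. Then there are integers $i<j$ and a refinable row $\Theta$ with $[\Theta,\Theta]=I$ and
$$V_i(\Phi)\subset V_0(\Theta)\subset V_j(\Phi).$$
\end{theorem}

This intertwining construction is a main source of smooth orthonormal multiwavelets; see \cite{FGI} for recent work. For particular functions there are economical constructions. The hat function, for instance, is a combination of translates of two orthonormal scaling functions \cite{DGHM}, and \cite{HH} constructs orthonormal scaling vectors with prescribed smoothness and approximation order. In the plane there are constructions for continuous piecewise linear functions (\cite{DGHK}, \cite{DGH2}).

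We know of no general result in several variables, even with orthonormality weakened to linear independence. The dependence relations among the translates are described there by an ideal which need not be principal (compare \cite{HJ}), so they cannot be divided out. The regularity theory of refinable functions with unstable translates has accordingly been developed by direct methods (\cite{RS}, \cite{CP}).

We will prove that \emph{problem (\ref{problem}) can always be solved under (\ref{h1})--(\ref{h3}), with no loss of H\"older, Sobolev or Besov regularity, and in such a way that $\Theta$ has compactly supported orthonormal wavelets} (theorem \ref{main}). As a consequence we determine all functions which have a finite expansion in some compactly supported orthonormal scaling vector (corollary \ref{corchar}). On the line we will see that \emph{two scaling functions suffice for every refinable function} (theorem \ref{two}). In the plane no fixed number suffices, and a cycle can prevent $\Theta$ from lying in any $V_j(\Phi)$ (proposition \ref{example}). So the general theorem cannot be reached by intertwining.

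The proof constructs the filter $b$ first and the functions afterwards. The brackets $[\Phi,g]$ form a module on which a transfer operator acts. After enlarging $\Phi$, we write this module as a quotient of a free one, so that the transfer operator has very small spectral radius on the kernel. This is an induction on projective dimension. We then modify the resulting filter until $R_bI=I$. The small spectral radius makes the cascade algorithm converge fast enough to preserve regularity, and it also forces the limit to be orthonormal.

Several familiar devices enter along the way. Multiplication of local spaces by a partition of unity is used as in \cite{MB}. Writing the defect $I-R_aI$ of a filter as a sum of squares comes from the construction of tight frames \cite{LS}; see also \cite{Dri}. The wavelets are obtained from Halmos's unitary dilation formula.

\section{Orthogonalization}

We begin with some notation. Unless stated otherwise, matrices have entries in $\cP$, and left invertibility is meant over $\cP$. For a column $x$, $\|x\|$ is the $\ell^2$ norm of its coefficients. For a matrix $p$, $\|p\|_\infty$ is the supremum of its operator norm on $\T^d$. Pointwise multiplication of a function on $\R^d$ is written on the left. The letter $c$ denotes constants.

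Fix a norm $|\cdot|$ on $\R^d$ in which $A^{-1}$ has norm $\lambda<1$, and a set $\cD\ni0$ of representatives of $\Z^d/A\Z^d$. The set
$$\cD_j=\cD+A\cD+\dots+A^{j-1}\cD,\qquad \cD_0=\{0\},$$
represents $\Z^d/A^j\Z^d$, and the sets $A^{-j}\cD_j$ are uniformly bounded. For fixed $c$ there are $O(N^j)$ lattice points $k$ with $|A^{-j}k|\le c$.

The definitions give
\begin{equation}\label{brackets}
U(Gp)=(UG)\,\sigma p,\qquad [Gp,Hq]=p^*[G,H]q,\qquad [G,H]=E[UG,UH].
\end{equation}
Every matrix can be written uniquely as $p=\sum_{k\in\cD}z^k\sigma(E(z^{-k}p))$. Let $\pol p$ be the \emph{polyphase matrix} obtained by stacking the $N$ blocks $E(z^{-k}p)$. The map $\pol$ is a bijection from $s\times t$ matrices to $Ns\times t$ matrices, and
\begin{equation}\label{pol}
\pol(p\,\sigma q)=(\pol p)q,\qquad(\pol p)^*\pol q=E(p^*q),\qquad \|p\|_\infty\le N\|\pol p\|_\infty.
\end{equation}
The map $E$ averages over the preimages under an endomorphism of $\T^d$. It is therefore positive, and $\sigma$, $E$ and $\pol$ extend to continuous functions.

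For a square matrix $a$ put
$$L_ax=E(a^*x),\qquad a_j=a\,(\sigma a)\cdots(\sigma^{j-1}a).$$
The exponents $k$ occurring in $a_j$ satisfy $|A^{-j}k|\le c$. By induction and (\ref{pol}),
\begin{equation}\label{iter}
L_a^jx=E^j(a_j^*x),\qquad R_a^j(xx^*)=\sum_{k\in\cD_j}L_a^j(z^kx)\,\bigl(L_a^j(z^kx)\bigr)^*.
\end{equation}
For a row $G$ of $s$ functions in $L^2_c$ define the submodule
$$M(G)=\{[G,g]\,|\,g\in L^2_c\}\subset\cP^s.$$
If $UG=Ga$, then (\ref{brackets}) gives
\begin{equation}\label{onto}
L_a[G,g]=[G,U^{-1}g],\qquad L_aM(G)=M(G),\qquad R_a[G,G]=[G,G].
\end{equation}

The Fourier transform of a nonzero function in $L^2_c$ is nonzero almost everywhere. In particular $L^2_c$ is torsion free. The first lemma is well known (see \cite{BDR}).

\begin{lemma}\label{dense}
If $G$ is refinable, the spaces $V_j(G)$ increase and have dense union. If also $[G,G]=I$, their intersection is zero.
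\end{lemma}
\begin{proof}
The closure of the union is invariant under the dense group of translations $\bigcup_jA^{-j}\Z^d$, hence under all translations. It contains a nonzero element of $L^2_c$, so it is $L^2(\R^d)$. Let $[G,G]=I$ and let $f\in L^2_c$ have support $S$. The squared norm of the projection of $f$ onto $V_{-j}(G)$ is at most $\|f\|^2\sum_{i,k}\int_{A^{-j}S-k}|g_i|^2$, which tends to $0$.
\end{proof}

\begin{lemma}\label{division}
Let $G$ be a row in $L^2_c$.
\begin{enumerate}
\item Let $w$ be real, bounded and compactly supported, with $\sum_kw(\cdot-k)=1$. Let $H$ be an orthonormal basis of the finite-dimensional span of the functions $w\,g_i(\cdot+k)$. Then $G=H[wH,G]$.
\item $[G,G]=B^*B$ for a matrix $B$ such that the columns of $B^*$ generate $M(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $w\,g_i(\cdot+k)=\sum_\nu h_\nu\ip{(wh_\nu)z^k}{g_i}$. Translate by $k$ and sum over $k$ to get (i). For (ii) let $w$ be the indicator of $[0,1)^d$. Then $wH=H$ and $[H,H]=I$. With $B=[H,G]$ we have $G=HB$, $B^*=[G,H]$ and $[G,g]=B^*[H,g]$.
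\end{proof}

Next we isolate the structure carried by $M(\Phi)$.

\begin{definition}
A \emph{transfer module} for $A$ is a finitely generated $\cP$-module $M$ with a $\C$-linear map $L:M\to M$ such that $L(z^{Ak}x)=z^kLx$. Morphisms are module maps commuting with $L$. The \emph{radius} $r(M)=r(M,L)$ is the infimum of the numbers $\rho>0$ such that, for every $x\in M$ and $c>0$,
$$\{\rho^{-j}L^j(z^kx)\,|\,j\ge0,\ |A^{-j}k|\le c\}$$
is a bounded subset of a finite-dimensional subspace.
\end{definition}

The pair $(M,L^J)$ is a transfer module for $A^J$. Every transfer module structure on $\cP^s$ is of the form $L_a$: take for the $\nu$-th column of $a^*$ the vector $\sum_{k\in\cD}z^{-k}\sigma L(z^ke_\nu)$.

\begin{lemma}\label{radius}
Let $(M,L)$ be a transfer module.
\begin{enumerate}
\item Every finite subset of $M$ lies in a finite-dimensional subspace $W$ which generates $M$ and is invariant under the maps $Lz^k$, $k\in\cD$. For any such $W$, $r(M)$ is the joint spectral radius of these maps on $W$.
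\item $r(M,L^J)=r(M,L)^J$.
\item If $\Omega$ is an $L$-invariant submodule, then $r(M)=\max\{r(\Omega),r(M/\Omega)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose generators $x_1,\dots,x_s$ which include the given set. Let $W_t$ be the span of the $z^lx_i$ with $|l|\le t$. If $k+l=k'+Al'$ with $k,k'\in\cD$, then $L(z^{k+l}x_i)=z^{l'}L(z^{k'}x_i)$. Hence $Lz^kW_t\subset W_{\lambda t+c}$, and $W=W_t$ works for large $t$.

The products of $j$ of the maps $Lz^k$ are the maps $L^jz^k$, $k\in\cD_j$. So their joint spectral radius is at most $r(M)$. Conversely, fix $l$ and $y\in W$, and let $|A^{-j}k|\le c$. Write $k+l=k'+A^jl'$ with $k'\in\cD_j$. Then $l'$ stays in a finite set, and $L^j(z^{k+l}y)=z^{l'}L^j(z^{k'}y)$. This gives the other inequality.

(ii) Use the same $W$, with the representatives $\cD_J$.

(iii) Since $\cP$ is Noetherian, we can choose $W$ to contain generators of $\Omega$. Then $W\cap\Omega$ and $W/(W\cap\Omega)$ serve for $\Omega$ and $M/\Omega$. The joint spectral radius of a finite block triangular family is the maximum of those of its diagonal blocks \cite{BW}.
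\end{proof}

Let $M^{(i)}$ be $M$ with the same operator, but with $z^k$ acting as $z^{A^ik}$. We use this notation for transfer modules for $A^J$ as well. The module $\cP^{(i)}$ is free of rank $N^i$. So the operation preserves exact sequences and free modules of finite rank, and it does not increase projective dimension. By the definition of the radius, $r(M^{(i)})\le r(M)$.

\begin{definition}
A \emph{$\rho$-cover} of a transfer module $M$ is a surjective morphism $F\to M$ such that $F$ is free as a $\cP$-module and the kernel has radius less than $\rho$. We call $(M,L)$ \emph{$\rho$-admissible} if $(M,L^J)$ has a $\rho^J$-cover for some $J\ge1$.
\end{definition}

Approximation arguments will give covers only for a high power of the dilation. The next two results bring us back to $A$.

\begin{lemma}\label{extension}
Let $M'\to M$ be a surjective morphism whose kernel $\Omega$ has radius less than $\rho$. If $M$ is $\rho$-admissible, so is $M'$.
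\end{lemma}
\begin{proof}
Choose $W\subset\Omega$ as in lemma \ref{radius}(i). On the free module $F_0=\cP\otimes_\C W$ define
$$L_0(z^{k+Al}\otimes y)=z^l\otimes L(z^ky),\quad(k\in\cD,\ l\in\Z^d).$$
Then $r(F_0)=r(\Omega)$, and $\gamma(p\otimes y)=py$ is a morphism onto $\Omega$.

Let $\pi:(F,\Lambda)\to(M,L^J)$ be a $\rho^J$-cover, and lift $\pi$ to a module map $\alpha:F\to M'$. Then $L^J\alpha-\alpha\Lambda$ is a module map from the free module $F^{(J)}$ to $\Omega$. It therefore equals $\gamma\beta$ for a module map $\beta:F^{(J)}\to F_0$. Give $F\oplus F_0$ the operator $(x,y)\mapsto(\Lambda x,\beta x+L_0^Jy)$. The map $(x,y)\mapsto\alpha x+\gamma y$ is a morphism onto $(M',L^J)$. Its kernel lies in the invariant submodule $\ker\pi\oplus F_0$, whose radius is less than $\rho^J$ by lemma \ref{radius}.
\end{proof}

\begin{proposition}\label{cover}
If $M$ is $\rho$-admissible, then $M^{(i)}$ has a $\rho$-cover for all large $i$.
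\end{proposition}
\begin{proof}
It is enough to find one such $i$. By Hilbert's syzygy theorem, $M$ has projective dimension at most $d$, and we use induction on this dimension. If $M$ is projective, choose $M_0$ with $M\oplus M_0$ free of finite rank, and extend $L$ by zero on $M_0$.

Otherwise let $\pi:(F,\Lambda)\to(M,L^J)$ be a $\rho^J$-cover. Its kernel $\Omega$ has smaller projective dimension than $M$. The module $\widetilde F=F^{(0)}\oplus\dots\oplus F^{(J-1)}$ is a transfer module for $A$, with
$$\widetilde L(x_0,\dots,x_{J-1})=(\Lambda x_{J-1},x_0,\dots,x_{J-2}).$$
Consider its submodule
$$M'=\{x\in\widetilde F\,|\,\pi x_i=L^{J-1-i}\pi x_{J-1}\text{ for }0\le i<J\}.$$
If $x\in M'$ and $y=\widetilde Lx$, then $\pi y_i=L^{J-i}\pi x_{J-1}$ for all $i$. So $M'$ is invariant, and $x\mapsto\pi x_{J-1}$ is a morphism from $M'$ onto $M^{(J-1)}$. Its kernel is $\Omega^{(0)}\oplus\dots\oplus\Omega^{(J-1)}$. This has radius less than $\rho$, because $\widetilde L^J$ acts by $\Lambda$ in each coordinate. Since $M^{(J-1)}$ is $\rho$-admissible, so is $M'$, by lemma \ref{extension}.

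On the other hand, $x\mapsto x_{J-1}$ maps $M'$ onto the free module $F^{(J-1)}$. Hence, as a module,
$$M'\cong F^{(J-1)}\oplus\Omega^{(0)}\oplus\dots\oplus\Omega^{(J-2)}.$$
Thus $M'$ has smaller projective dimension than $M$, and some $(M')^{(i)}$ has a $\rho$-cover. Its composition with $(M')^{(i)}\to M^{(i+J-1)}$ is a $\rho$-cover by lemma \ref{radius}(iii).
\end{proof}

To obtain admissibility we multiply $\Phi$ by polynomials.

\begin{lemma}\label{admissible}
Let $\Phi^\circ$ be the row of all functions $x^\alpha\varphi_i(x)$ with $|\alpha|<\ell$. It is refinable. Given $\rho>0$, the transfer module $M(\Phi^\circ)$ is $\rho$-admissible if $\ell$ is large enough.
\end{lemma}
\begin{proof}
Refinability follows from (\ref{h3}), since the polynomials of degree less than $\ell$ are invariant under affine changes of variable. Put $V_j=V_j(\Phi^\circ)$. Let $\mu$ be the sum of the moduli of all coefficients of all entries of $m$, and choose $\ell$ with $\rho_0:=\mu\lambda^\ell<\rho$. We claim that
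\begin{equation}\label{approx}
\dist(f\varphi_i,V_j)=O(\rho_0^j),\quad(f\in C^\infty(\R^d)).
\end{equation}
Indeed, $\Phi=U^{-j}(\Phi m_j)$ expresses $\varphi_i$ as a combination of the functions $U^{-j}(\varphi_\nu z^k)$, $|A^{-j}k|\le c$, with coefficients of total modulus at most $\mu^j$. In each term replace $f$ by its Taylor polynomial of degree $\ell-1$ at $A^{-j}k$. The error is $O(\lambda^{j\ell})$ on the support of that term, and the new sum lies in $V_j$.

Apply lemma \ref{division}(i) to $\Phi^\circ$ with a smooth $w$. We get rows $H$ and $H'=wH$, of length $s$ say, with $\Phi^\circ=H[H',\Phi^\circ]$. By (\ref{approx}), the entries of $H$ are at distance $O(\rho_0^j)$ from $V_j$. For $x\in\cP^s$ define
$$\pi x=[\Phi^\circ,H'x],\qquad\Lambda_Jx=[H,U^{-J}(H'x)].$$
Then $\pi[H,g]=[\Phi^\circ,g]$ for every $g\in L^2_c$. Hence $\pi$ is a morphism from $(\cP^s,\Lambda_J)$ onto $(M(\Phi^\circ),L^J)$. Its kernel $\Omega$ does not depend on $J$.

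Let $\Omega_t$ consist of the elements of $\Omega$ all of whose exponents have norm at most $t$. Comparing supports gives $\Lambda_J(z^k\Omega_t)\subset\Omega_{\lambda t+c}$ for $k\in\cD_J$, with $c$ independent of $J$ and $t$. Fix $t$ so large that $\lambda t+c\le t$ and $\Omega_t$ generates $\Omega$. If $x\in\Omega_t$, then $H'x\perp V_0$, so $U^{-J}(H'xz^k)\perp V_J$. Every coefficient of $\Lambda_J(z^kx)$ is therefore at most $c\rho_0^J\|x\|$ in modulus. By lemma \ref{radius}(i), $r(\Omega,\Lambda_J)\le c\rho_0^J$, with $c$ independent of $J$. This is less than $\rho^J$ for large $J$.
\end{proof}

We now fix $\rho$. Let $\tau>0$. By a \emph{regularity space of order at most $\tau$} we mean one of the spaces $C^r$ (with bounded derivatives), $C^{r,\alpha}$, $W^{s,p}$ or $B^s_{p,q}$ on $\R^d$, where $1\le p,q\le\infty$ and the order $r$, $r+\alpha$ or $s$ lies in $[0,\tau]$. Each such Banach space $\cY$ has a translation invariant norm and is stable under multiplication by $C_c^\infty$. By the chain rule, duality and interpolation, there is $\kappa\ge1$, depending only on $A$ and $\tau$, with $\|U^{-j}\|_{\cY\to\cY}\le c_{\cY}\kappa^j$. From now on
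$$0<\rho<\frac1{N\kappa}.$$

Let $\cX$ be the span of the functions $f\,U^{-j}(\varphi_iz^k)$ with $f\in C^\infty$ and $j\ge0$. Let $\cX_\rho\supset\cX$ be the span of the sums
\begin{equation}\label{series}
\sum_{j\ge0}\ \sum_{|A^{-j}k|\le c}c_{jk}\,U^{-j}(gz^k),\qquad g\in\cX,\quad|c_{jk}|\le c\rho^j.
\end{equation}
Both spaces are stable under integer translations and $U^{-1}$. Since $N\kappa\rho<1$, the series converges absolutely in every $\cY$ as above which contains $g$, and in particular in $L^2$. Thus $\cX_\rho\subset L^2_c$, and
\begin{equation}\label{noloss}
\Phi\subset\cY\quad\Longrightarrow\quad\cX_\rho\subset\cY.
\end{equation}

The next definition is that of a $\rho$-cover, written in matrices.

\begin{definition}\label{deflift}
Let $\Gamma$ be a refinable row in $\cX$, with filter $m_\Gamma$. A \emph{lifting} of $\Gamma$ is a pair of matrices $(a,C)$, with $a$ of size $s\times s$, such that
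$$a\,\sigma C=Cm_\Gamma,\qquad C^*\cP^s=M(\Gamma),\qquad r(\ker C^*,L_a)<\rho.$$
\end{definition}

The first condition is equivalent to $C^*L_a=L_{m_\Gamma}C^*$.

\begin{proposition}\label{exists}
There is a refinable row $\Gamma$ in $\cX$ with the following properties.
\begin{enumerate}
\item $\Phi=\Gamma p$ for some matrix $p$.
\item $\Gamma$ has a lifting.
\item There are $u\in\cX$ and a column $\gamma$ with $Uu=\Gamma\gamma$, $[u,u]=1$ and $[\Gamma,u]=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\Phi^\circ$ from lemma \ref{admissible}. Let $\Gamma$ consist of the functions $U^{-i}(gz^k)$, with $g$ an entry of $\Phi^\circ$ and $k\in\cD_i$. This row is refinable and satisfies (i), and $V_0(\Gamma)=V_i(\Phi^\circ)$. The map $[\Phi^\circ,g]\mapsto[\Gamma,U^{-i}g]$ is an isomorphism of transfer modules from $M(\Phi^\circ)^{(i)}$ onto $M(\Gamma)$. So (ii) holds for large $i$, by proposition \ref{cover}.

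Let $G$ be a maximal $\cP$-independent subrow of $\Phi^\circ$, of length $n_0\ge1$. The row $G_1$ of the $Nn_0$ functions $U^{-1}(g_\nu z^k)$, $k\in\cD$, is also independent. As $N\ge2$, there is $x\ne0$ with $[G,G_1]x=0$. Then $\psi=G_1x$ is nonzero. Every entry of $\Phi^\circ$ has a multiple by a nonzero element of $\cP$ in the module generated by $G$, so $[\Phi^\circ,\psi]=0$. Put $u=U^{-i}\psi/\|\psi\|$. For large $i$ the integer translates of its support are disjoint, and (iii) follows.
\end{proof}

A lifting is turned into functions by the cascade algorithm.

\begin{proposition}\label{realize}
Let $(a,C)$ be a lifting of a refinable row $\Gamma$ in $\cX$.
\begin{enumerate}
\item There is a row $\Theta$ in $\cX_\rho$ with $U\Theta=\Theta a$ and $\Theta C=\Gamma$. It satisfies
\begin{equation}\label{generate}
M(\Theta)+\ker C^*=\cP^s.
\end{equation}
If $\ker C^*=0$, then $\Theta$ lies in $\cX$.
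\item If $R_aI=I$ and $C^*C=[\Gamma,\Gamma]$, then $[\Theta,\Theta]=I$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By lemma \ref{division}(i), $\Gamma=H[wH,\Gamma]$ with $H$ in $\cX$. The columns of $[\Gamma,wH]$ lie in $M(\Gamma)$, so $[\Gamma,wH]=C^*p$ for some $p$. Then $\Theta_0=Hp^*$ satisfies $\Theta_0C=\Gamma$. Define $\Theta_{j+1}=U^{-1}(\Theta_ja)$. Since $a\,\sigma C=Cm_\Gamma$, we have $\Theta_jC=\Gamma$ for all $j$.

The row $\Delta=\Theta_1-\Theta_0$ lies in $\cX$ and $\Delta C=0$. Hence $M(\Delta)\subset\ker C^*$. Lemma \ref{division}(i), applied to $\Delta$, writes it as a finite sum
$$\Delta=\sum_\nu g_\nu\omega_\nu^*,\qquad g_\nu\in\cX,\quad\omega_\nu\in\ker C^*.$$
In particular $\Delta=0$ if $\ker C^*=0$. In general,
$$\Theta_{j+1}-\Theta_j=U^{-j}(\Delta a_j)=\sum_\nu U^{-j}(g_\nu\,\omega_\nu^*a_j).$$
The coefficient of $z^k$ in $\omega_\nu^*a_j$ vanishes unless $|A^{-j}k|\le c$. By (\ref{iter}) it is the adjoint of the constant term of $L_a^j(z^k\omega_\nu)$, so it is $O(\rho^j)$. Therefore $\Theta_j$ converges to a row $\Theta$ in $\cX_\rho$, and $U\Theta=\Theta a$, $\Theta C=\Gamma$. Finally $C^*M(\Theta)=M(\Gamma)=C^*\cP^s$, which is (\ref{generate}).

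(ii) Let the columns of $K^*$ generate $\ker C^*$, and write $[\Theta,\Theta]=B^*B$ as in lemma \ref{division}(ii). By (\ref{generate}), the matrix obtained by stacking $B$ and $K$ is left invertible. Hence $[\Theta,\Theta]+K^*K\ge\delta I$ on $\T^d$ for some $\delta>0$. Apply the positive map $R_a^j$. It fixes $I$ and $[\Theta,\Theta]$, while $\|R_a^j(K^*K)\|_\infty=O(N^j\rho^{2j})$ by (\ref{iter}). In the limit $[\Theta,\Theta]\ge\delta I$, so
\begin{equation}\label{lower}
\|\Theta x\|^2\ge\delta\|x\|^2,\quad(x\in\cP^s).
\end{equation}

Fix $x$ and put $x_j=a_j\sigma^jx$. Then $\Theta x_j=U^j(\Theta x)$, and $\|x_j\|=\|x\|$ because $R_aI=I$. By lemma \ref{dense} for $\Gamma$, there are columns $y_j$ with $\|\Theta x_j-\Gamma y_j\|\to0$. By (\ref{lower}), $\|x_j-Cy_j\|\to0$. Since $\|Cy_j\|=\|\Gamma y_j\|$, we conclude that $\|\Theta x\|=\|x\|$.
\end{proof}

It remains to produce a lifting with the two properties in (ii). The following lemma is a polynomial substitute for the partial isometry $B'(B^*B)^{-1}B^*$.

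\begin{lemma}\label{contraction}
Let $B$ and $B'$ be left invertible matrices with $B^*B=B'^*B'$. Let $X'$ be a left inverse of $B'$, and let $0<\eta<1$. There is a left inverse $X$ of $B$ such that the matrices
$$Z=X'^*B^*(I-BX),\qquad Y=B'X+Z$$
satisfy $\|Z\|_\infty\le\eta$, $YB=B'$, and $I-Y^*Y=Q^*Q$ for some matrix $Q$ with $QB=0$.
\end{lemma}
\begin{proof}
The matrix $h=B^*B$ is positive definite on $\T^d$. Let $X_0$ be any left inverse of $B$, and let $p$ be a partial sum of the Fourier series of the smooth function $h^{-1}$. Then $X=X_0+pB^*(I-BX_0)$ is a left inverse of $B$, and
$$Z=X'^*(I-hp)B^*(I-BX_0).$$
So we can make the sum of the norms of the coefficients of $Z$ at most $\eta$. Then $Z$ is a convex combination $\sum t_iW_i$, where each $W_i$ is a monomial times a constant contraction. The identity
$$I-Z^*Z=\sum t_i(I-W_i^*W_i)+\sum t_i(W_i-Z)^*(W_i-Z)$$
shows that $I-Z^*Z=Q_0^*Q_0$ for a matrix $Q_0$.

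Let $\Pi=I-BX$. Then $\Pi B=0$, $X\Pi=0$ and $Y\Pi=Z=Z\Pi$. Also $YB=B'$ and $B'^*Y=hX+B^*\Pi=B^*$. Hence the selfadjoint matrix $I-Y^*Y$ annihilates $B$, and
$$I-Y^*Y=\Pi^*(I-Y^*Y)\Pi=\Pi^*(I-Z^*Z)\Pi.$$
Take $Q=Q_0\Pi$.
\end{proof}

\begin{proposition}\label{defect}
If $\Gamma$ has a lifting, then it has a lifting $(a',C')$ such that $C'^*C'=[\Gamma,\Gamma]$ and $I-R_{a'}I=Q'^*Q'$ for some matrix $Q'$.
\end{proposition}
\begin{proof}
Let $(a,C)$ be a lifting, and let $G$ be the row given by proposition \ref{realize}(i). Let the columns of $K^*$ generate $\ker C^*$. Define
$$h=[G,G]+\sum_{j\ge0}R_a^j(K^*K).$$
By (\ref{iter}) and lemma \ref{radius}(i), the series is a convergent sum of terms $\omega\omega^*$, with all $\omega$ in one finite-dimensional subspace of $\ker C^*$. Let the columns of a matrix $W$ be a basis of this subspace. The part of the series with $j\ge1$ is then $WTW^*$, with $T$ constant and positive semidefinite. Thus
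$$C^*hC=[\Gamma,\Gamma],\qquad h=R_ah+K^*K,\qquad h=B^*B,$$
where $B$ is obtained by stacking the factor of $[G,G]$ from lemma \ref{division}(ii), the matrix $K$, and $T^{1/2}W^*$. By (\ref{generate}), $B$ is left invertible.

The matrix
$$B'=\begin{pmatrix}\pol(Ba)\\K\end{pmatrix}$$
satisfies $B'^*B'=h$. The columns of $B'^*$ generate $L_a\cP^s+\ker C^*$. This is all of $\cP^s$, because $C^*L_a\cP^s=L_{m_\Gamma}M(\Gamma)=M(\Gamma)$ by (\ref{onto}). So $B'$ is left invertible too.

Apply lemma \ref{contraction} with $\eta<\rho/N$, and split $Y$ into blocks $Y_1,Y_2$ like $B'$. Define $a'$ by $\pol a'=Y_1$, and put $C'=BC$. By (\ref{pol}),
$$a'\sigma B=Ba,\qquad I-R_{a'}I=Q^*Q+Y_2^*Y_2,\qquad\|a'-Ba\,\sigma X\|_\infty\le N\eta.$$
The first identity gives $a'\sigma C'=C'm_\Gamma$. Since $B^*$ is surjective, $C'^*$ has image $M(\Gamma)$. Also $C'^*C'=C^*hC=[\Gamma,\Gamma]$.

If $B^*\omega=0$, the last estimate gives $\|L_{a'}\omega\|\le N\eta\|\omega\|$. So $\ker B^*$ has radius less than $\rho$. The morphism $B^*$ maps $\ker C'^*$ onto $\ker C^*$ with kernel $\ker B^*$. By lemma \ref{radius}(iii), $r(\ker C'^*)<\rho$.
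\end{proof}

We can now prove the main result. The dilates of the function $u$ from proposition \ref{exists} supply as many orthonormal functions as we wish. They will absorb the defect $I-R_aI$, and they will also leave room for the wavelets.

\begin{theorem}\label{main}
Let $A$ and $\Phi$ satisfy (\ref{h1})--(\ref{h3}), and let $\tau>0$. There are rows $\Theta=(\theta_1,\dots,\theta_s)$ and $\Psi=(\psi_1,\dots,\psi_{(N-1)s})$ of compactly supported functions with the following properties.
\begin{enumerate}
\item $\Theta$ is refinable, and the integer translates of its entries are orthonormal.
\item Each $\varphi_i$ is a finite linear combination of these translates.
\item Each $U\psi_i$ is a finite linear combination of these translates, and
$$\{N^{j/2}\psi_i(A^j\cdot-k)\,|\,j\in\Z,\ k\in\Z^d,\ 1\le i\le(N-1)s\}$$
is an orthonormal basis of $L^2(\R^d)$.
\item Every regularity space of order at most $\tau$ which contains $\Phi$ contains $\Theta$ and $\Psi$.
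\end{enumerate}
\end{theorem}
\begin{proof}
Take $\Gamma$, $u$ and $\gamma$ from proposition \ref{exists}. By proposition \ref{defect}, $\Gamma$ has a lifting $(a,C)$, with $a$ of size $t\times t$, such that
\begin{equation}\label{good}
C^*C=[\Gamma,\Gamma],\qquad I-R_aI=Q^*Q.
\end{equation}
Put $e=C\gamma$. By (\ref{brackets}),
$$E(e^*e)=[u,u]=1,\qquad E(e^*Cm_\Gamma)=[u,\Gamma]=0.$$
Moreover $e^*\omega=0$ for $\omega\in\ker C^*$.

We first arrange that the row $v=E(e^*a)$ vanishes. We have $vC=E(e^*Cm_\Gamma)=0$. Replacing $a$ by $a-e\,\sigma v$ therefore changes neither $a\,\sigma C$ nor the restriction of $L_a$ to $\ker C^*$, and it subtracts $v^*v$ from $R_aI$. After appending the row $v$ to $Q$, we still have a lifting satisfying (\ref{good}), and now $E(e^*a)=0$. Note also that $QC=0$, since
$$C^*Q^*QC=[\Gamma,\Gamma]-R_{m_\Gamma}[\Gamma,\Gamma]=0.$$

Let $Q$ have $\ell$ rows. Choose $J\ge1$ with $N^J\ge\ell+t+1$, and add zero rows to $Q$ until it has $N^J$ rows. Let $\mathbf u_j$ be the row of the $N^j$ functions $U^{-j}(uz^k)$, $k\in\cD_j$. Their translates are orthonormal and lie in $V_{j+1}(\Gamma)\ominus V_j(\Gamma)$. For $j\ge1$ we have $U\mathbf u_j=\mathbf u_{j-1}s_j$. Here the columns of $s_j$ are the standard basis vectors multiplied by the monomials $z^l$, $l\in\cD$, each product occurring once. In other words, $\pol s_j$ is a permutation matrix. Define
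$$\widetilde\Gamma=(\Gamma,\mathbf u_0,\dots,\mathbf u_J),\qquad\widetilde C=C\oplus I,\qquad
b=\begin{pmatrix}
a&e&0&\cdots&0\\
0&0&s_1&&0\\
\vdots&\vdots&&\ddots&\\
0&0&0&&s_J\\
\sigma Q&0&0&\cdots&0
\end{pmatrix}.$$
The row $\widetilde\Gamma$ is refinable. Its filter $\widetilde m$ is obtained from $b$ by replacing $a,e,\sigma Q$ with $m_\Gamma,\gamma,0$. The identities above give
$$b\,\sigma\widetilde C=\widetilde C\widetilde m,\qquad R_bI=I,\qquad\widetilde C^*\widetilde C=[\Gamma,\Gamma]\oplus I=[\widetilde\Gamma,\widetilde\Gamma].$$
By the last of these, $M(\widetilde\Gamma)$ is the direct sum of $M(\Gamma)$ and the full free module in the added coordinates. This is the image of $\widetilde C^*$. Finally $\ker\widetilde C^*=\ker C^*\oplus0$, and on it $L_b(\omega,0)=(L_a\omega,0)$, because $e^*\omega=0$. So $(b,\widetilde C)$ is a lifting of $\widetilde\Gamma$. Proposition \ref{realize} gives a row $\Theta$ in $\cX_\rho$ satisfying (i) and (ii).

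For (iii), we extend $S=\pol b$, which satisfies $S^*S=I$, to a square unitary matrix. Delete from $S$ the rows and columns of the permutation matrices $\pol s_j$. What remains has $t+1$ orthonormal columns and at least $t+1$ zero rows. After a permutation of the rows it is $\left(\begin{smallmatrix}S_0\\0\end{smallmatrix}\right)$, where the zero block is square. This is the first block column of the unitary matrix
$$\begin{pmatrix}S_0&I-S_0S_0^*\\0&S_0^*\end{pmatrix}.$$
Hence there is a matrix $S'$ such that $(S,S')$ is unitary.

Let $\Theta'$ be the row formed by the rows $U^{-1}(\Theta z^k)$, $k\in\cD$. Its translates are an orthonormal basis of $V_1(\Theta)$, and $\Theta=\Theta'S$. So the translates of $\Psi=\Theta'S'$ are an orthonormal basis of $V_1(\Theta)\ominus V_0(\Theta)$. Lemma \ref{dense} gives (iii). Both $\Theta$ and $\Psi$ lie in $\cX_\rho$, so (iv) follows from (\ref{noloss}).
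\end{proof}

\begin{remark}
By (ii), every regularity space containing $\Theta$ contains $\Phi$. If $\Phi$ is not $C^\infty$, neither row belongs to any regularity space of sufficiently high order. For large $\tau$, the rows $\Theta$ and $\Phi$ then belong to exactly the same regularity spaces, including those of critical order.

Finitely many refinable rows for the same $A$ can be joined into one. So any finite collection of compactly supported multiresolutions with a common dilation is contained in a single orthonormal one.
\end{remark}

\begin{corollary}\label{corchar}
For $f\in L^2_c$, $f\ne0$, the following are equivalent.
\begin{enumerate}
\item The restrictions to $[0,1)^d$ of the functions $f(A^{-j}(\cdot+k))$, $j\ge0$, $k\in\Z^d$, span a finite-dimensional space.
\item $f$ is a finite combination of translates of a refinable row $\Theta$ with $[\Theta,\Theta]=I$.
\end{enumerate}
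In this case $\Theta$ can be chosen to have compactly supported orthonormal wavelets and to lie in every regularity space of order at most $\tau$ containing $f$.
\end{corollary}
\begin{proof}
If (ii) holds, all these restrictions lie in the span of the restrictions of the translates of $\Theta$. If (i) holds, the module generated by the functions $U^jf$, $j\ge0$, is contained in the module generated by a basis of that space, extended by zero. Since $\cP$ is Noetherian, it is generated by $f,Uf,\dots,U^Jf$ for some $J$. This row is refinable and lies in every regularity space containing $f$. Apply theorem \ref{main}.
\end{proof}

In terms of the wavelet Galerkin operator, the theorem says that the fixed point $[\Phi,\Phi]$ factors through a filter which satisfies Lawton's condition.

\begin{corollary}
Under (\ref{h1})--(\ref{h3}) there are matrices $b$ and $C$ with
$$R_bI=I,\qquad[\Phi,\Phi]=C^*C,\qquad R_m(C^*hC)=C^*(R_bh)C$$
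for all continuous matrix functions $h$, and such that $R_b^jh$ always converges uniformly to a multiple of $I$. In particular, the only eigenvalue of modulus one of $R_b$ on continuous functions is $1$, and it is simple.
\end{corollary}
\begin{proof}
Take a solution of (\ref{problem}). Then $\Theta b\,\sigma C=\Theta Cm$, so $b\,\sigma C=Cm$, and the three identities follow. The convergence is the usual consequence of orthonormality. For polynomial $h$, let $Tg=\Theta h[\Theta,g]$. Then $R_b^jh=[\Theta,U^{-j}TU^j\Theta]$, and these polynomials have bounded degree. The operator $T$ is bounded, commutes with integer translations, and has a locally integrable kernel supported near the diagonal. Testing on continuous compactly supported functions shows that $U^{-j}TU^j$ tends weakly to the scalar $\int_{[0,1)^d}T1$. Hence $R_b^jh$ converges uniformly to that multiple of $I$. Since $R_b$ is positive and unital, it is a contraction, and the assertion extends to continuous $h$.
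\end{proof}

\section{The number of scaling functions}

The proof of theorem \ref{main} gives no useful bound on $s$. We show that on the line the defect can be absorbed by a single extra function. In the next three results $d=1$, so $\cP$ is a principal ideal domain. By the Fej\'er--Riesz theorem, every element of $\cP$ which is nonnegative on $\T$ has the form $pp^*$. If it is strictly positive, we can take $p$ with all its zeros outside the closed unit disc. Then $p$ and $p^*$ are coprime.

\begin{lemma}\label{congruence}
Let $\Lambda\subset\cP^n$ be a submodule and let $\delta\in\cP$ be strictly positive on $\T$. Suppose that for every zero $\zeta\in\C\setminus\{0\}$ of $\delta$ there are $v_1,v_2\in\Lambda$ with $(v_2^*v_1)(\zeta)\ne0$. Then the vectors $v\in\Lambda$ with $v^*v\equiv1\pmod\delta$ are uniformly dense in $\Lambda$.
\end{lemma}
\begin{proof}
Write $\delta=pp^*$ with $p,p^*$ coprime. Generic linear combinations give one pair $v_1,v_2$ which works at all zeros of $p$. Multiplying $v_1$ by an element of $\cP$, we may assume $v_2^*v_1\equiv1\pmod p$. Choose $\alpha\equiv1\pmod p$ with $\alpha\equiv0\pmod{p^*}$, and put $v_3=\alpha v_1+\alpha^*v_2$. Modulo $p$ we have $v_3\equiv v_1$ and $v_3^*\equiv v_2^*$. So $v_3^*v_3\equiv1$ modulo $p$, and by taking adjoints also modulo $p^*$. Given $v_0\in\Lambda$, take $v=v_3+\delta q(v_0-v_3)$, where $q\in\cP$ approximates $1/\delta$ on $\T$.
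\end{proof}

\begin{lemma}\label{unit}
Let $n\ge4$, let $x\in\cP^n$ have no zero on $\T$, and let $y:\T\to\C^n$ be continuous, with $y^*y=1$ and $x^*y=0$. Then $y$ is a uniform limit of vectors $v\in\cP^n$ with $v^*v=1$ and $x^*v=0$.
\end{lemma}
\begin{proof}
If $\Lambda$ is a direct summand of $\cP^n$ of rank $r$ and $\zeta\neq0$, then the columns $v(\zeta)$, $v\in\Lambda$, fill a space of dimension $r$. So do the rows $v^*(\zeta)$. The kernel of a map between free modules is such a summand.

Let $h=x^*x$ and $\Lambda_1=\ker x^*$. Since $2(n-1)>n$, lemma \ref{congruence} applies to $\Lambda_1$ and $h$. The module $\Lambda_1$ is dense in the continuous fields $f$ orthogonal to $x$: apply $hI-xx^*$ to polynomial approximations of $f/h$. Complex vector bundles over $\T$ are trivial, so there is a continuous unit field orthogonal to both $x$ and $y$. Approximate it by $v'\in\Lambda_1$ such that $\delta:=v'^*v'\equiv1\pmod h$.

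Let $\Lambda_2=\ker x^*\cap\ker v'^*$, of rank $n-2$. At a zero $\zeta$ of $\delta$ we have $h(\zeta)\ne0$. So the columns annihilated by $x^*(\zeta)$ and the rows annihilating $x(\zeta)$ are dual spaces of dimension $n-1$. Since $2(n-2)>n-1$, lemma \ref{congruence} applies to $\Lambda_2$ and $\delta$. Using $h\delta I-\delta xx^*-hv'v'^*$, we see as before that $\Lambda_2$ is dense in the continuous fields orthogonal to $x$ and $v'$.

Now $y$ is orthogonal to $x$ and as nearly orthogonal to $v'$ as we please. Hence there is $v''\in\Lambda_2$, close to $y$, with $v''^*v''<1$ on $\T$ and $v''^*v''\equiv1\pmod\delta$. Write $(1-v''^*v'')/\delta=qq^*$, and take $v=v''+qv'$. Then $v^*v=1$ and $x^*v=0$. The term $qv'$ is small, since its squared length is $1-v''^*v''$.
\end{proof}

\begin{theorem}\label{two}
Let $d=1$, and let $\Phi$ consist of one refinable function $\varphi$. Then theorem \ref{main} holds with $s=2$.
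\end{theorem}
\begin{proof}
The nonzero ideal $M(\varphi)$ is principal, so $\varphi$ has a lifting of size one with zero kernel. By proposition \ref{realize}(i), $\varphi$ is a finite combination of translates of a refinable function $g\in\cX$ with $M(g)=\cP$. Let $a$ be the filter of $g$. By lemma \ref{division}(ii), $h=[g,g]$ is strictly positive on $\T$. Write $h=2pp^*$ with $p,p^*$ coprime, and put
$$B=\begin{pmatrix}p\\p^*\end{pmatrix},\qquad B'=\pol(Ba)\in\cP^{2N}.$$
Then $B^*B=h=B'^*B'$. The column $B$ is left invertible. So is $B'$, because the entries of $B'^*$ generate $L_a\cP=\cP$.

Since $B$ is left invertible, the $N$ columns $\pol(Bz^l)$, $l\in\cD$, are independent at every point of $\T$. They span a bundle of rank $N\ge2$ containing $B'$. So there is a continuous scalar function $f$ such that $y=\pol(Bf)$ is a unit field orthogonal to $B'$. Let $\eta<\rho/(2N)$. Lemma \ref{unit} gives $v\in\cP^{2N}$ with
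$$v^*v=1,\qquad v^*B'=0,\qquad\|v-y\|_\infty\le\eta.$$

Choose a left inverse $X'$ of $B'$ with $X'v=0$; to get one, multiply any left inverse on the right by $I-vv^*$. Lemma \ref{contraction} gives $X,Y,Z,Q$, and $v^*Y=0$. The rows of $Q$ annihilate $B$, so they are multiples of $(p^*,-p)$. By the Fej\'er--Riesz theorem, $Q^*Q=q^*q$ for a single such row $q$. Note that $\|q\|_\infty\le1$. Define the $2\times2$ matrix $b$ by
$$\pol b=Y+vq.$$
Then $R_bI=Y^*Y+q^*q=I$ and $b\,\sigma B=Ba$. Moreover $\pol b$ is within $2\eta$ of $B'X+yq$, so
$$\bigl\|b-B\,(a\,\sigma X+f\,\sigma q)\bigr\|_\infty\le2N\eta.$$
Hence $\|L_b\omega\|\le2N\eta\|\omega\|$ on $\ker B^*$, and $(b,B)$ is a lifting of $g$. Proposition \ref{realize} gives $\Theta=(\theta_1,\theta_2)$ in $\cX_\rho$, with $[\Theta,\Theta]=I$ and $g=\theta_1p+\theta_2p^*$.

In one variable, every matrix $S$ over $\cP$ with $S^*S=I$ extends to a square unitary matrix over $\cP$ \cite{LLS}. The wavelets are obtained from $S=\pol b$ as in theorem \ref{main}.
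\end{proof}

The number two cannot be lowered. If $\varphi=\theta p$ with $[\theta,\theta]=1$, and the translates of $\varphi$ are linearly independent, then $p$ has no zero in $\C\setminus\{0\}$. So $[\varphi,\varphi]=p^*p$ is constant. This excludes every B-spline of order at least two.

We end by showing that the conclusions of theorems \ref{thDGH} and \ref{two} both fail for general refinable functions in the plane. Let $d=2$, $A=2I$, $\ell\ge2$, and $v_\nu=(1,3\nu+1)$ for $0\le\nu<\ell$. Let $\varphi$ be the box spline given by
$$\widehat\varphi(\xi)=\prod_\nu\frac{1-e^{-2\pi i\,v_\nu\cdot\xi}}{2\pi i\,v_\nu\cdot\xi}.$$
It is bounded and compactly supported, and of class $C^{\ell-3}$ when $\ell\ge3$ \cite{BHR}. With $z=e^{-2\pi i\xi}$, its filter is $m=2\prod_\nu\frac12(1+z^{v_\nu})$. Let $z_0$ correspond to $\xi_0=(\frac13,\frac23)$. Each $v_\nu\cdot\xi_0$ is an integer, so $m=2=\sqrt N$ on the orbit $\{z_0,z_0^2\}$. This orbit is thus a cycle. For $\ell=2$ we even have $R_m1=1$.

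\begin{proposition}\label{example}
Suppose that this box spline satisfies $\varphi=\Theta C$, where $\Theta$ is a row of $s$ functions in $L^2_c$ with $[\Theta,\Theta]=I$. Then $s\ge\ell$, and $\Theta$ is not contained in $V_j(\varphi)$ for any $j$.
\end{proposition}
\begin{proof}
We have $\widehat\varphi(\xi+k)=\widehat\Theta(\xi+k)C(z)$. Let $C_r(t)$ be the first nonzero homogeneous term, of degree $r$, in the Taylor series of $C$ at $\xi=\xi_0+t$. The Taylor series of $\widehat\varphi(\xi_0+k+t)$ has no terms of degree below $r$, and its term of degree $r$ is $\widehat\Theta(\xi_0+k)C_r(t)$. By Parseval's identity, $\sum_k\widehat\Theta(\xi_0+k)^*\widehat\Theta(\xi_0+k)=I$. So this term is nonzero for some $k$.

The numbers $v_\nu\cdot(\xi_0+k)$ are integers, and for given $k$ at most one of them is zero. Hence $r\ge\ell-1$. For each $\nu$ there is a $k$ with $v_\nu\cdot(\xi_0+k)=0$. The leading term of $\widehat\varphi$ there is a nonzero multiple of $\prod_{\mu\ne\nu}v_\mu\cdot t$. So $r=\ell-1$, and these $\ell$ linearly independent polynomials lie in the span of the $s$ entries of $C_r$. Thus $s\ge\ell$. We have also shown that $C(z_0)=0$.

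We claim that every compactly supported $f\in V_0(\varphi)$ belongs to $\varphi\cP$. The identity $f[\varphi,\varphi]=\varphi[\varphi,f]$ holds on $\varphi\cP$, and by continuity on its closure. So $fq=\varphi p$ with $p,q$ coprime. If $q$ is not a unit, it has infinitely many zeros $z\in(\C\setminus\{0\})^2$ at which $p(z)\ne0$. At the corresponding $\xi\in\C^2$ we get $\widehat\varphi(\xi+k)=0$ for all $k$. This forces $v_\nu\cdot\xi\in\Z$ for at least two values of $\nu$, since a single such integer can be made zero by the choice of $k$. Only finitely many $z$ have this property. So $q$ is a unit, and the claim follows.

Suppose now that $\Theta$ lies in $V_j(\varphi)$, where we may take $j\ge0$. By the claim, $U^j\Theta=\varphi p$ for a row $p$. Then $\varphi m_j=U^j\varphi=\varphi p\,\sigma^jC$, so $m_j=p\,\sigma^jC$. Evaluate at the point $z\in\{z_0,z_0^2\}$ with $z^{2^j}=z_0$. The left side is $2^j$ and the right side is $0$, a contradiction.
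\end{proof}

\end{document}
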